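# Feedback arc sets in oriented triangle-free graphs: the threshold within a factor √2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Wang and Wang constructed oriented triangle-free graphs on $n$ vertices in which every set of at least $C_\zeta\sqrt{n\log n}$ vertices must lose more than a $(1/2-\zeta)$-fraction of its arcs to become acyclic. Here $\zeta$ is fixed, and their proof gives $C_\zeta=O(\zeta^{-2})$. We determine the optimal size threshold within a factor $\sqrt2+o(1)$, uniformly for $n^{-1/2}\ll\zeta\le1/2$. In particular, the correct order of $C_\zeta$ is $\zeta^{-1}$. It also follows that the minimum acyclic number of an oriented triangle-free graph lies between $(1-o(1))\sqrt{n\log n}$ and $(\sqrt2+o(1))\sqrt{n\log n}$.

## 1. Introduction

Logarithms are natural. For an oriented graph $D$, let $\operatorname{fas}(D)$ be the least number of arcs whose deletion makes $D$ acyclic. Equivalently, it is the least number of backward arcs in an ordering of the vertices. Write $e(U)$ for the number of edges inside a vertex set $U$. For $0<\zeta\le1/2$, call $U$ **$\zeta$-biased** if
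$$\operatorname{fas}(D[U])\le(1/2-\zeta)\,e(U).$$
Independent sets are $\zeta$-biased, and the $1/2$-biased sets are exactly the acyclic sets.

Let $\vec a_\zeta(n)$ be the largest $k$ such that every oriented triangle-free graph on $n$ vertices has a $\zeta$-biased set of size at least $k$. Thus $\vec a(n)=\vec a_{1/2}(n)$ is the minimum acyclic number of such a graph. Let $\vec t(n)$ be the maximum dichromatic number of such a graph.

### Previous results

Aboulker, Havet, Pirot and Schabanel [1] introduced $\vec a(n)$ and $\vec t(n)$. They proved
$$\left(\tfrac1{\sqrt2}-o(1)\right)\sqrt{n\log n}\le\vec a(n)\le\tfrac{107}8\sqrt n\log n,\qquad \vec t(n)\le(\sqrt2+o(1))\sqrt{n/\log n}.$$

Lei, Wang and Wang [10] proved that $\vec a_\zeta(n)\le C_\zeta\sqrt{n\log n}$ for fixed $\zeta$, by randomly orienting a graph of Guo and Warnke [5]. This determines the orders of $\vec a(n)$ and $\vec t(n)$. Their proof gives $C_\zeta=O(\zeta^{-2})$ with an unspecified absolute constant, and they ask for the optimal leading constants in $\vec a(n)$ and $\vec t(n)$.

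For undirected triangle-free graphs, the minimum independence number lies between $(1/\sqrt2-o(1))\sqrt{n\log n}$ and $(1+o(1))\sqrt{n\log n}$. These bounds are due to Shearer [12] and to Hefty, Horn, King and Pfender [8], respectively. The ratio $\sqrt2$ corresponds to the remaining gap for the Ramsey number $R(3,k)$.

### New results

Put
$$\tau=\tau(\zeta)=(\tfrac12+\zeta)\log(1+2\zeta)+(\tfrac12-\zeta)\log(1-2\zeta),$$
$$I=I(\zeta)=1-e^{-\tau},\qquad K=\sqrt{\frac{n\log(In)}{I}},$$
where $0\log0=0$. Then $I(1/2)=1/2$, and $I\sim2\zeta^2$ as $\zeta\to0$.

**Theorem 1.** For every $\varepsilon>0$ there are $\delta>0$ and $N_0$ such that the following hold for all $n$ and all $\zeta\in(0,1/2]$ with $In\ge N_0$.

**(a)** There is a triangle-free graph $G$ on $n$ vertices whose uniformly random orientation has, with probability at least $1-\exp(-\delta K\log(In))$, no $\zeta$-biased set of size at least $(1+\varepsilon)K$. Moreover, every set of at least $(1+\varepsilon)K$ vertices spans at least $\delta K\log(In)/I$ edges.

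**(b)** Every oriented triangle-free graph on $n$ vertices has a $\zeta$-biased set of size at least $(1/\sqrt2-\varepsilon)K$.

For fixed $\zeta$, part (a) gives the main theorem of [10], with a failure probability of the same form and with the explicit constant $(1+\varepsilon)I^{-1/2}=O(\zeta^{-1})$. Part (b) shows that no choice of graph and orientation can improve this constant by more than a factor of about $\sqrt2$.

The theorem also allows $\zeta$ to depend on $n$. If $\zeta\to0$ and $\zeta^2n\to\infty$, it gives
$$\left(\tfrac12-o(1)\right)\frac{\sqrt{n\log(\zeta^2n)}}{\zeta}\le\vec a_\zeta(n)\le\left(\tfrac1{\sqrt2}+o(1)\right)\frac{\sqrt{n\log(\zeta^2n)}}{\zeta}.$$
In the remaining range $\zeta=O(n^{-1/2})$, part (b) and monotonicity in $\zeta$ give $\vec a_\zeta(n)=\Theta(n)$.

**Corollary 2.** We have
$$(1-o(1))\sqrt{n\log n}\le\vec a(n)\le(\sqrt2+o(1))\sqrt{n\log n},\qquad \vec t(n)\ge\left(\tfrac1{\sqrt2}-o(1)\right)\sqrt{n/\log n}.$$
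Moreover, for every $\varepsilon>0$ there is $c>0$ such that, for large $n$, some oriented triangle-free graph on $n$ vertices has acyclic number less than $(\sqrt2+\varepsilon)\sqrt{n\log n}$ even after any $c\sqrt n(\log n)^{3/2}$ arcs are deleted or reversed.

*Proof.* For the displayed bounds take $\zeta=1/2$, and use $\vec t(n)\ge n/\vec a(n)$. For the last statement apply Theorem 1(a) with a fixed $\zeta<1/2$ close to $1/2$. Every set $U$ of at least $(\sqrt2+\varepsilon)\sqrt{n\log n}$ vertices then has $\operatorname{fas}(D[U])>c\sqrt n(\log n)^{3/2}$. If the edits made $U$ acyclic, the edited arcs inside $U$ would be a feedback arc set of $D[U]$, a contradiction. ∎

Theorem 1(b) follows from an analogue of Shearer's theorem for biased sets.

**Theorem 3.** For every $\varepsilon>0$ there is $x_0$ such that the following holds whenever $\zeta\in(0,1/2]$ and $Id\ge x_0$. Every oriented triangle-free graph with $n$ vertices and at most $dn/2$ arcs has a $\zeta$-biased set of size at least
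$$(1-\varepsilon)\frac{n\log(Id)}{Id}.$$

### Methods and credit

For the upper bound we construct triangle-free graphs for which the partition function $\sum_{|U|=k}e^{-te(U)}$ is small (Sections 2 and 3). We then show that this quantity controls random orientations (Section 4).

The graph in Section 2 is a variant of the construction in [8], which was inspired by work of Campos, Jenssen, Michelen and Sahasrabudhe [4]. Classifying vertex sets by the sizes of their two projections is also an idea from [8]. Other analyses of the construction, concerning independent sets and not aiming at sharp constants, appear in [2, 7]. We also use Krivelevich's method [9] of deleting a maximal family of edge-disjoint triangles.

The lower bound (Section 5) runs Shearer's induction with vertex weights derived from a random walk. Vertex weights have been used for independent sets in triangle-free graphs by Martinsson and Steiner [11]. The special case $\zeta=1/2$ needs only Shearer's theorem and the graph of backward arcs, which was used in [1] to bound $\vec t(n)$.

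We use the following elementary facts throughout:
$$2\zeta^2\le\tau\le4\zeta^2,\qquad \tau\le\log2,\qquad \tau/2\le I\le\tau.$$
Also, $\tau(\zeta)/\zeta^2$ and $I(\zeta)/\zeta^2$ extend to positive continuous functions on $[0,1/2]$. Hence multiplying $\zeta$ by $1+o(1)$ multiplies $\tau$ and $I$ by $1+o(1)$, uniformly in $\zeta$.

## 2. Triangle-free graphs with small partition function

**Proposition 4.** Fix $\varepsilon\in(0,1/10]$ and let $n$ be large in terms of $\varepsilon$. Let $t\in[\varepsilon/2,1]$, $J=1-e^{-t}$ and $k=\lceil(1+\varepsilon)\sqrt{n\log n/J}\,\rceil$. There is a triangle-free graph on $n$ vertices with
$$\sum_{k\le|U|\le2k}e^{-te(U)}\le\exp(-\varepsilon^2k\log n/300).$$

In this section, asymptotic notation refers to $n\to\infty$ with $\varepsilon$ fixed. It is uniform in $t$ and in all the sets considered. Put
$$\ell=\log n,\quad m=\lfloor n/\ell^2\rfloor,\quad s=n/m,\quad p=\tfrac12\sqrt{\ell/(Jn)},\quad d=pm.$$
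Then
$$ds=pn,\qquad 2(1+\varepsilon)pn\le k\le3pn,\qquad Jp^2n=\ell/4,\qquad mp^2=o(1),\qquad pk^2=\Theta(k\ell).\tag{1}$$

### 2.1. Paths of length two

For a graph $R$ on $[m]$ and $A\subseteq[m]$, write $X_v=|N(v)\cap A|$ and
$$Q(A)=\sum_{\substack{i,j\in A\\ i\ne j}}|N(i)\cap N(j)|=\sum_{v\in[m]}X_v(X_v-1).$$
The first sum is over ordered pairs.

**Lemma 5.** There is $\eta=o(1)$ such that, with probability $1-o(1)$, the graph $R\sim G(m,p)$ has maximum degree at most $(1+\eta)d$ and satisfies
$$Q(A)\le(1+\eta)d|A|+\eta|A|^2\qquad\text{for all }A\subseteq[m].$$

*Proof.* By standard binomial tail bounds, with probability $1-o(1)$ all degrees are at most $(1+o(1))d$ and all codegrees are at most $\ell$. First consider nonempty sets with $a=|A|\le1/p$. Put $h=n^{1/3}$ and split the sum over $v$ into three parts.

*Vertices with $X_v>h$.* These exist only if $a>h$. By the codegree bound and inclusion–exclusion, any $b\le3a/h$ of them satisfy
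$$\sum X_v\le a+b^2\ell/2=(1+o(1))a,$$
since $a\ell/h^2=o(1)$. Any $\lceil2a/h\rceil$ of them would have $\sum X_v>2a$, so there are fewer than this many. The displayed bound therefore applies to all of them together, and they contribute at most $(1+o(1))da$ to $Q(A)$.

*Vertices $v\notin A$ with $X_v\le h$.* For fixed $A$, the variables $X_v$ with $v\notin A$ are independent with law $\operatorname{Bin}(a,p)$. Let $Y_v=X_v(X_v-1)\mathbf 1_{X_v\le h}$. Using $e^y\le1+ye^y$, $Y_v/h\le X_v$ and $ap\le1$, we get
$$\mathbb E e^{Y_v/h}\le1+\frac{\mathbb E[X_v(X_v-1)e^{X_v}]}h\le1+\frac{a^2p^2e^2e^{(e-1)ap}}h\le1+\frac{50a^2p^2}h.$$
By Markov's inequality, $\sum_{v\notin A}Y_v\le50mp^2a^2+2ha\ell$ except with probability at most $n^{-2a}$.

*Vertices $v\in A$ with $X_v\le h$.* We have $\mathbb E\exp(e_R(A))\le\exp((e-1)pa^2/2)\le e^a$. So $e_R(A)\le3a\ell$ except with probability at most $n^{-2a}$. These vertices then contribute at most $2h\,e_R(A)\le6ha\ell$.

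The total failure probability in the last two parts is at most $2\sum_{a\ge1}m^an^{-2a}=o(1)$. Since $h\ell=o(d)$ and $mp^2=o(1)$, this proves the bound for $a\le1/p$.

For $a>1/p$, average over the subsets of $A$ of size $\lfloor1/p\rfloor$. This gives $Q(A)/(a(a-1))\le O(dp)+o(1)=o(1)$. ∎

We may assume $\eta\ge\ell^{-1/4}$. Let $V$ be a set of $n$ vertices and let $\varphi:V\to[m]$ be a map. Call $(R,\varphi)$ **good** if $R$ satisfies the conclusions of Lemma 5 and every fibre of $\varphi$ has size at most $(1+\eta)s$. By Chernoff's bound, $R\sim G(m,p)$ and a uniformly random $\varphi$ form a good pair with probability $1-o(1)$.

A pair $v,w\in V$ is **blocked** by $(R,\varphi)$ if $\varphi(v)$ and $\varphi(w)$ are equal, are adjacent in $R$, or have a common neighbour in $R$.

**Lemma 6.** Let $(R,\varphi)$ be good, and let $X,Y\subseteq V$ have size at most $2k$.

1. $X$ contains at most $pn|X|/2+o(k^2)$ unordered blocked pairs.
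2. If $X$ meets every fibre in at most $\ell$ vertices, then $X\times Y$ contains $o(k^2)$ blocked pairs.

*Proof.* Let $x_i=|X\cap\varphi^{-1}(i)|$, and define $y_i$ similarly. Suppose that $x_i\le\mu$ for all $i$. Form a random set $A$ by including each $i$ independently with probability $x_i/\mu$. Taking expectations in Lemma 5 gives
$$\sum_{i\ne j}|N(i)\cap N(j)|\,x_ix_j=\mu^2\,\mathbb EQ(A)\le(1+2\eta)d\mu|X|+\eta|X|^2.\tag{2}$$
Identify $R$ with its adjacency matrix. Adding the diagonal terms to (2) gives
$$\|Rx\|_2^2\le3d\mu|X|+\eta|X|^2.\tag{3}$$

We may always take $\mu=(1+\eta)s$. This gives $\|Rx\|_2=O(k)$ and $\|x\|_2\le\sqrt{\mu|X|}=o(k)$, and the same holds for $y$.

The numbers of pairs in $X\times Y$ with equal images and with adjacent images are $\langle x,y\rangle$ and $\langle x,Ry\rangle$. Both are $o(k^2)$ by Cauchy–Schwarz. Taking $Y=X$ and using (2) proves the first statement.

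For the second, (3) with $\mu=\ell=o(s)$ gives $\|Rx\|_2=o(k)$. So the number of pairs whose images have a common neighbour is at most $\langle Rx,Ry\rangle=o(k^2)$. ∎

### 2.2. The construction

Choose independently $R_1,R_2\sim G(m,p)$ and uniformly random maps $\varphi_1,\varphi_2:V\to[m]$. For $c\in\{1,2\}$, obtain a triangle-free graph $R'_c$ from $R_c$ by deleting all edges of a maximal family of edge-disjoint triangles. Say *$c$-blocked* for "blocked by $(R_c,\varphi_c)$".

Call $vw$ a **$c$-edge** if $\varphi_c(v)\varphi_c(w)\in E(R'_c)$ and $vw$ is not $(3-c)$-blocked. Let $G$ consist of all 1-edges and 2-edges. Every $c$-edge is $c$-blocked, so no edge has both colours.

The graph $G$ is triangle-free. Indeed, two edges of a triangle would have the same colour $c$. The third would then be $c$-blocked, so it too would have colour $c$. This would give a triangle in $R'_c$.

### 2.3. Proof of Proposition 4

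Let $\mathcal G$ be the event that both pairs $(R_c,\varphi_c)$ are good. Since $\mathbb P(\mathcal G)=1-o(1)$, it suffices to prove
$$\sum_{k\le|U|\le2k}\mathbb E\big[\mathbf 1_{\mathcal G}\,e^{-te(U)}\big]\le\exp\big(-\varepsilon^2k\ell/200+o(k\ell)\big).\tag{4}$$

**Projection sizes.** Fix $U$ of size $u\in[k,2k]$. Reveal the images of its vertices one at a time. Each repeats an earlier image with conditional probability at most $u/m$. Hence
$$\mathbb P(|\varphi_c(U)|=r)\le2^u(u/m)^{u-r}=\exp\big(-(u-r)\ell/2+o(k\ell)\big).$$
Also $\binom nu=\exp(u\ell/2+o(k\ell))$. Writing $z=r_1+r_2-u$, we obtain
$$\binom nu\,\mathbb P\big(|\varphi_1(U)|=r_1,\ |\varphi_2(U)|=r_2\big)\le\exp\big(z\ell/2+o(k\ell)\big).\tag{5}$$

From now on, condition on maps $\varphi_1,\varphi_2$ with these projection sizes. Let $F$ be the conditional expectation of $\mathbf 1_{\mathcal G}e^{-te(U)}$. There are $O(k^3)$ triples $(u,r_1,r_2)$. So by (5), inequality (4) will follow from
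$$e^{z\ell/2}F\le\exp\big(-\varepsilon^2k\ell/200+o(k\ell)\big).\tag{6}$$

**Available pairs.** Choose $T_c\subseteq U$ containing one vertex from each fibre of $\varphi_c$ that meets $U$, so that $|T_c|=r_c$. Let $H_c$ be the set of vertices of $U$ whose $\varphi_c$-fibre contains more than $\ell$ vertices of $U$. Then $r_c\le u-|H_c|+|H_c|/\ell$, and so $|H_c|\le u-r_c+o(k)$.

Let $P_c$ be the set of pairs in $T_c$ that are not contained in $H_{3-c}$. Then
$$|P_1|+|P_2|\ge\tfrac12\big(r_1^2-(u-r_2)^2+r_2^2-(u-r_1)^2\big)-o(k^2)=uz-o(k^2).\tag{7}$$
Let $Z_c$ count the pairs in $P_c$ that $\varphi_c$ maps to edges of $R_c$. The map $\varphi_c$ is injective on $T_c$, so $Z_1$ and $Z_2$ are independent with $Z_c\sim\operatorname{Bin}(|P_c|,p)$.

**Losses.** A pair counted by $Z_c$ can fail to be a $c$-edge in two ways.

First, its image may have been deleted from $R_c$. Let $\nu_c$ be the maximum number of edge-disjoint triangles of $R_c$ that each have at least two vertices in $\varphi_c(U)$. At most $3\nu_c$ edges inside $\varphi_c(U)$ are deleted. A union bound over families of $j$ edge-disjoint triangles gives
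$$\mathbb P(\nu_c\ge j)\le(u^2mp^3)^j/j!,$$
and $u^2mp^3=o(k\ell)$ by (1).

Second, the pair may be $(3-c)$-blocked. Let $B_c$ be the number of such pairs counted by $Z_c$. Condition on $R_{3-c}$, and suppose that $(R_{3-c},\varphi_{3-c})$ is good. By Lemma 6(2), with $X=U\setminus H_{3-c}$ and $Y=U$, only $o(k^2)$ pairs of $P_c$ are $(3-c)$-blocked. So $B_c$ is conditionally binomial with mean $o(k\ell)$.

Thus there is $\eta_1=o(1)$ such that, for all $j\ge1$, both $\mathbb P(\nu_c\ge j)$ and $\mathbb P(\mathcal G\cap\{B_c\ge j\})$ are at most $(e\eta_1k\ell/j)^j$. Take
$$j=\big\lceil k\ell/\sqrt{\log(1/\eta_1)}\,\big\rceil=o(k\ell).$$
Then
$$\mathbb P\big(\mathcal G\cap\{\max(\nu_1,\nu_2,B_1,B_2)\ge j\}\big)\le\exp(-\omega(k\ell)).\tag{8}$$

We now prove (6) in three cases. We use the fact that $Z\sim\operatorname{Bin}(M,p)$ satisfies $\mathbb Ee^{-tZ}=(1-pJ)^M\le e^{-pJM}$.

**Case 1: $z\le-\varepsilon k/100$.** Here (6) follows from $F\le1$.

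**Case 2: $z\ge\varepsilon k/100$.** On $\mathcal G$, outside the event in (8), we have $e(U)\ge Z_1+Z_2-8j$. By (1), $pJu\ge(1+\varepsilon)\ell/2$. So (7) and (8) give
$$F\le\exp\big(-(1+\varepsilon)z\ell/2+o(k\ell)\big),$$
which implies (6).

**Case 3: $|z|<\varepsilon k/100$.** By symmetry assume $r_1\ge r_2$. Then
$$r_1\ge(u+z)/2\ge(1+\varepsilon/2)pn.$$
Condition on $R_2$, and suppose that $(R_2,\varphi_2)$ is good. By Lemma 6(1), the number $M$ of pairs in $T_1$ that are not 2-blocked satisfies
$$M\ge r_1(r_1-pn)/2-o(k^2)\ge\varepsilon(pn)^2/4-o(k^2).$$
The number $Z$ of these pairs that $\varphi_1$ maps to edges of $R_1$ has law $\operatorname{Bin}(M,p)$, and $e(U)\ge Z-3\nu_1$. By (1) and (8),
$$F\le\exp\big(-\varepsilon pn\ell/16+o(k\ell)\big)\le\exp\big(-\varepsilon k\ell/48+o(k\ell)\big).$$
Since $z\ell/2\le\varepsilon k\ell/200$, this implies (6). ∎

## 3. Extending to all $t$

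To let $\zeta$ tend to zero, we must remove the restriction $t\ge\varepsilon/2$. We do this by blowing up the graph and using subadditivity of entropy.

**Proposition 7.** Fix $\varepsilon\in(0,1/10]$. Let $t\in(0,1]$ and $J=1-e^{-t}$, and suppose that $Jn$ is large in terms of $\varepsilon$. Put $K_J=\sqrt{n\log(Jn)/J}$. There are an integer $k\in[K_J,(1+3\varepsilon)K_J]$ and a triangle-free graph on $n$ vertices with
$$\sum_{|U|=k}e^{-te(U)}\le\exp(-\varepsilon^2k\log(Jn)/400).$$

*Proof.* Here $o(1)$ refers to $Jn\to\infty$. Put
$$q=\max\{1,\lfloor\varepsilon/t\rfloor\},\qquad t_0=qt\in[\varepsilon/2,1],\qquad J_0=1-e^{-t_0},\qquad N=\lceil n/q\rceil.$$
Either $q=1$ or $t_0\le\varepsilon$, so $(1-\varepsilon)qJ\le J_0\le qJ$. Also $N=\Theta_\varepsilon(Jn)$.

Let $H$ and $k_0$ be the graph and integer given by Proposition 4 for $N$ and $t_0$. Set $k=\lceil(1+\varepsilon)qk_0\rceil$. Then
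$$(1+\varepsilon)^2-o(1)\le k/K_J\le(1+\varepsilon)^2(1-\varepsilon)^{-1/2}+o(1),$$
so $k$ lies in the required interval.

Let $G$ be the graph on $V(H)\times[q]$ in which $(v,i)$ and $(w,j)$ are adjacent exactly when $vw\in E(H)$. It is triangle-free. Put $Z=\sum_{|U|=k}e^{-te_G(U)}$, and choose a random $k$-set $U$ with probability $e^{-te_G(U)}/Z$. Writing $\operatorname{Ent}$ for Shannon entropy, we have
$$\log Z=\operatorname{Ent}(U)-t\,\mathbb Ee_G(U).$$

Let $W_i=\{v:(v,i)\in U\}$ and $x_v=|\{i:(v,i)\in U\}|/q$. The law of $U$ is invariant under permuting each class $\{v\}\times[q]$ separately. Hence the sets $W_i$ all have the same law. For the same reason, given $x$, the set $W=W_1$ contains each $v$ independently with probability $x_v$. It follows that
$$\operatorname{Ent}(U)\le q\operatorname{Ent}(W),\qquad \mathbb Ee_G(U)=q^2\,\mathbb E\sum_{vw\in E(H)}x_vx_w=q^2\,\mathbb Ee_H(W).$$
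Therefore
$$\log Z\le q\big(\operatorname{Ent}(W)-t_0\,\mathbb Ee_H(W)\big).\tag{9}$$

We always have $\sum_vx_v=k/q=(1+\varepsilon)k_0+O(1)$. By Chernoff's bound, the event $k_0\le|W|\le2k_0$ fails with probability $\pi\le\exp(-\Omega_\varepsilon(k_0))=o(1/N)$.

By Jensen's inequality, any random set $W'$ supported on a family $\mathcal F$ satisfies
$$\operatorname{Ent}(W')-t_0\,\mathbb Ee_H(W')\le\log\sum_{S\in\mathcal F}e^{-t_0e_H(S)}.$$
Apply this to $W$ conditioned on the event $k_0\le|W|\le2k_0$, and to $W$ conditioned on its complement. We obtain
$$\operatorname{Ent}(W)-t_0\,\mathbb Ee_H(W)\le\log2-(1-\pi)\frac{\varepsilon^2k_0\log N}{300}+\pi N\log2.$$
Together with (9), this gives $\log Z\le-\varepsilon^2k\log(Jn)/400$. Finally, delete $qN-n$ vertices of $G$. This only removes terms from $Z$. ∎

## 4. Random orientations

A union bound over the $k!$ orderings of a $k$-set would be too costly. We replace the factor $k!$ by $e^{O(k)}$, using two classical results.

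* **Dudley's bound** (see [13, Section 8.3]). There is an absolute constant $C$ such that the following holds. If a nonempty family $\mathcal A\subseteq\{\pm1\}^m$ has VC-dimension at most $k$, and $\xi$ is uniform on $\{\pm1\}^m$, then $\mathbb E\max_{a\in\mathcal A}\langle a,\xi\rangle\le C\sqrt{km}$.
* **Harper's inequality** [6]. If $\mathcal B\subseteq\{\pm1\}^m$ has at least $\sum_{i\le r}\binom mi$ elements, then at least $\sum_{i\le r+j}\binom mi$ points lie within Hamming distance $j$ of $\mathcal B$.

**Lemma 8.** For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that the following holds. If $D$ is a uniformly random orientation of a graph with $k$ vertices and $m$ edges, then for all $\zeta\in(0,1/2]$,
$$\mathbb P\big(\operatorname{fas}(D)\le(1/2-\zeta)m\big)\le\exp\big(C_\varepsilon k-(1-\varepsilon)\tau(\zeta)m\big).$$

*Proof.* Assume $m\ge1$. Choose $\rho=\rho(\varepsilon)\in(0,1)$ such that $\tau((1-\rho)\zeta)\ge(1-\varepsilon)\tau(\zeta)$ for all $\zeta$. Put $C_\varepsilon=4(C+1)^2/\rho^2$.

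If $\rho\zeta m\le(C+1)\sqrt{km}$, then $\tau m\le4\zeta^2m\le C_\varepsilon k$ and the claim is trivial. So assume the opposite inequality. Then $y=\zeta m-C\sqrt{km}$ satisfies $y-1\ge(1-\rho)\zeta m$.

Identify orientations with points of $\{\pm1\}^m$, and let $\mathcal A$ be the set of acyclic orientations. Then $\operatorname{fas}(D)$ is the Hamming distance from $D$ to $\mathcal A$, and
$$0\le m-2\operatorname{fas}(D)=\max_{a\in\mathcal A}\langle a,D\rangle.$$
An edge set shattered by $\mathcal A$ contains no cycle, so $\mathcal A$ has VC-dimension less than $k$. By Dudley's bound and Markov's inequality, the set
$$\mathcal B=\{D:\operatorname{fas}(D)\ge m/2-C\sqrt{km}\}$$
contains at least half of all orientations.

An orientation with $\operatorname{fas}(D)\le(1/2-\zeta)m$ has distance at least $y$ from $\mathcal B$. Apply Harper's inequality with $r=\lceil m/2\rceil-1$ and $j=\lceil y\rceil-1$, and then Chernoff's bound. The probability of such an orientation is at most
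$$\mathbb P\big(\operatorname{Bin}(m,1/2)\ge m/2+y-1\big)\le e^{-\tau((1-\rho)\zeta)m}\le e^{-(1-\varepsilon)\tau(\zeta)m}.\qquad∎$$

**Proof of Theorem 1(a).** Assume $\varepsilon\le1/10$. Apply Proposition 7 with $t=(1-\varepsilon)\tau$ to obtain $G$ and $k$. By concavity, $(1-\varepsilon)I\le J\le I$. Hence, as $In\to\infty$,
$$(1-o(1))K\le k\le(1+4\varepsilon)K.$$
By Lemma 8, for large $In$ the probability that some $k$-set is $\zeta$-biased is at most
$$e^{C_\varepsilon k}\sum_{|U|=k}e^{-te(U)}\le\exp(-\varepsilon^2K\log(In)/500).$$

Every larger $\zeta$-biased set contains a $\zeta$-biased $k$-set. To see this, fix an optimal ordering of the larger set and take a uniformly random $k$-subset $U$. All arcs survive with the same probability. So the number of backward arcs in $U$, minus $(1/2-\zeta)e(U)$, has nonpositive expectation.

Finally, each term $e^{-te(U)}$ is at most the whole sum, and $t\le2I$. So every $k$-set spans at least $\varepsilon^2K\log(In)/(1000I)$ edges. Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof. ∎

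## 5. Finding large biased sets

We use Shearer's function
$$f(x)=\frac{x\log x-x+1}{(x-1)^2},\qquad f(0)=1,\quad f(1)=\tfrac12.$$
It is positive, continuous, decreasing and convex on $[0,\infty)$, and for $x>0$ it satisfies
$$(x+1)f(x)=1+(x-x^2)f'(x).\tag{10}$$
We also use two known theorems.

* **Shearer** [12]. A triangle-free graph with $n$ vertices and average degree at most $d$ has an independent set of size at least $nf(d)$.
* **Berger and Shor** [3]. There is an absolute constant $c_0\in(0,1)$ such that every oriented graph $D$ with $m\ge1$ arcs and maximum degree $\Delta$ has $\operatorname{fas}(D)\le(1/2-c_0/\sqrt\Delta)m$.

### 5.1. A weighted greedy process

**Lemma 9.** Let $a,b,\delta>0$ and $\gamma\in(0,1)$. Suppose that $\psi:\mathbb R\to[0,1]$ vanishes on $(-\infty,-\delta]$, has $\psi(0)>0$, and satisfies
$$\bar\psi(z):=\tfrac12\psi(z+a)+\tfrac12\psi(z-b)\ge(1-\gamma)\psi(z)\qquad\text{for all }z.\tag{11}$$
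Then every oriented triangle-free graph with $n$ vertices and at most $dn/2$ arcs has an ordered vertex set $U$ with
$$|U|\ge\psi(0)\,n\,f(\gamma\psi(0)d)\qquad\text{and}\qquad aF-bB\ge-\delta|U|.$$
Here $F$ and $B$ count the forward and backward arcs in $U$.

*Proof.* We choose the vertices of $U$ one at a time. Each chosen vertex is placed either before or after all vertices that will be chosen later. These decisions define a linear order on $U$.

Each unchosen vertex $u$ has a score $z_u$ and a weight $w_u$ with $0\le w_u\le\psi(z_u)$. Initially $z_u=0$ and $w_u=\psi(0)$. Chosen vertices have weight $0$. Put
$$W=\sum_uw_u,\qquad M=2\gamma\sum_{uv\in E}w_uw_v,\qquad \Phi=Wf(M/W),$$
with $\Phi=0$ when $W=0$.

While $W>0$, consider the following random step.

1. Choose a vertex $v$ with probability $w_v/W$, and set its weight to $0$.
2. Place $v$ before or after all future vertices, each with probability $1/2$.
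3. For each unchosen neighbour $u$ of $v$, this determines whether the arc between $u$ and $v$ would be forward or backward. Accordingly, set $z'_u=z_u+a$ or $z'_u=z_u-b$. If $w_u>0$, set
$$w'_u=(1-\gamma)\,w_u\,\psi(z'_u)/\bar\psi(z_u).$$

All other scores and weights are unchanged. By (11), the inequality $w_u\le\psi(z_u)$ is preserved. Given $v$, the two values of $z'_u$ are equally likely, so $\mathbb E[w'_u\mid v]=(1-\gamma)w_u$ for every neighbour $u$ of $v$.

We claim that $\mathbb E\Phi'\ge\Phi-1$. Let $x=M/W$. If $x=0$, then the vertices of positive weight are independent, and $\Phi'=\Phi-w_v\ge\Phi-1$.

Suppose that $x>0$. Put $d_u=\sum_{v\in N(u)}w_v$, so that $\sum_uw_ud_u/W=x/\gamma$. Since all weights are at most $1$,
$$\mathbb EW'=W-\sum_v\frac{w_v}W(w_v+\gamma d_v)\ge W-1-x.$$

By triangle-freeness, each edge has at most one endpoint in $N(v)$. If it has one, then given $v$ the expected new product of its endpoint weights is at most $1-\gamma$ times the old product. If it has none, the product is unchanged. Therefore, by Cauchy–Schwarz,
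$$\mathbb EM'\le M-2\gamma^2\sum_v\frac{w_v}W\sum_{u\in N(v)}w_ud_u=M-2\gamma^2\sum_u\frac{w_u}Wd_u^2\le M-2x^2.$$

Convexity of $f$ gives
$$\Phi'\ge\big(f(x)-xf'(x)\big)W'+f'(x)M'.$$
The first coefficient is positive and the second is nonpositive. Taking expectations and using (10), we obtain
$$\mathbb E\Phi'\ge\Phi-(1+x)\big(f(x)-xf'(x)\big)-2x^2f'(x)=\Phi-1.$$
This proves the claim.

At every step, choose an outcome with $\Phi'\ge\Phi-1$, and continue until $W=0$. The number of steps is at least the initial value of $\Phi$, which is at least $\psi(0)nf(\gamma\psi(0)d)$.

Each vertex has positive weight when it is chosen, so its score at that time exceeds $-\delta$. Each arc of $U$ contributes to exactly one of these scores, namely that of its later-chosen endpoint. Hence the scores sum to $aF-bB$, which proves the second inequality. ∎

### 5.2. Proof of Theorem 3

Fix a small $\varepsilon>0$. Write $o_\varepsilon(1)$ for quantities that tend to $0$ with $\varepsilon$, uniformly in $\zeta$. It suffices to find a $\zeta$-biased set of size at least $(1-o_\varepsilon(1))n\log(Id)/(Id)$ whenever $Id$ is large in terms of $\varepsilon$. Put $\zeta'=(1+\varepsilon)\zeta$.

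Suppose first that $\zeta'>1/2-\varepsilon$. Then $I=1/2-o_\varepsilon(1)$. In some ordering at most half of the arcs are backward. These arcs form a triangle-free graph of average degree at most $d/2$, and its independent sets are acyclic in the original graph. Shearer's theorem gives an acyclic set of size at least $nf(d/2)$, which suffices.

Now suppose that $\theta:=1/2-\zeta'\ge\varepsilon$. Put
$$\beta=\log\frac{1-\theta}\theta,\qquad a=\theta\beta,\qquad b=(1-\theta)\beta,\qquad \delta=\frac{\varepsilon^2c_0^2}2,\qquad \Lambda=\frac{100}{\varepsilon^2}.$$
Then $\zeta\le\beta\le2\zeta'/\theta\le4\zeta/\varepsilon$.

**Choosing $\psi$.** Let $g(y)=\sin^2(\pi y)$ for $y\in[0,1]$, and let $g(y)=0$ elsewhere. If a random variable $\xi$ has mean zero and $|\xi|\le\rho\le1/12$, then
$$\mathbb Eg(y+\xi)\ge(1-4\pi^2\rho^2)\,g(y)\qquad\text{for all }y.\tag{12}$$
For $y\notin[1/6,5/6]$ this follows from Jensen's inequality, because $g$ is convex on $(-\infty,1/4]$ and on $[3/4,\infty)$. For $y\in[1/6,5/6]$ we have $g(y)\ge1/4$, and $\mathbb Eg(y+\xi)\ge g(y)-\pi^2\rho^2$ because $g'$ is $2\pi^2$-Lipschitz.

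Define
$$\psi(z)=e^{z-\Lambda}\,g\!\left(\frac{z+\delta}\Lambda\right).$$
Then $0\le\psi\le1$, the function $\psi$ vanishes on $(-\infty,-\delta]$, and $\psi(0)>0$ depends only on $\varepsilon$.

Since $e^{\tau(\zeta')}=2\theta^\theta(1-\theta)^{1-\theta}$, we have
$$\tfrac12e^a=(1-\theta)e^{-\tau(\zeta')},\qquad \tfrac12e^{-b}=\theta e^{-\tau(\zeta')}.$$
Let $\xi$ equal $a/\Lambda$ with probability $1-\theta$, and $-b/\Lambda$ with probability $\theta$. It has mean zero, and $|\xi|\le\beta/\Lambda\le\rho:=\varepsilon\zeta/25$. Moreover $4\pi^2\rho^2\le\varepsilon\zeta^2\le\varepsilon I$. By (12),
$$\bar\psi(z)=e^{-\tau(\zeta')}e^{z-\Lambda}\,\mathbb Eg\!\left(\frac{z+\delta}\Lambda+\xi\right)\ge\big(1-I(\zeta')\big)(1-\varepsilon I)\,\psi(z).$$
So (11) holds with
$$\gamma=I(\zeta')+\varepsilon I=(1+o_\varepsilon(1))I<1.$$

Apply Lemma 9. Since $f(x)\sim(\log x)/x$ as $x\to\infty$, and $aF-bB=\beta(\theta e(U)-B)$, we obtain an ordered set $U$ with
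$$|U|\ge(1-o_\varepsilon(1))\frac{n\log(Id)}{Id},\qquad B\le\left(\tfrac12-\zeta-\varepsilon\zeta\right)e(U)+\frac{\delta|U|}\zeta.$$

**Removing the additive error.** If $e(U)\ge\delta|U|/(\varepsilon\zeta^2)$, then $U$ is $\zeta$-biased and we are done.

Otherwise, the number of vertices with more than $c_0^2/\zeta^2$ neighbours in $U$, among the vertices of $U$, is at most
$$2e(U)\zeta^2/c_0^2<\varepsilon|U|.$$
Delete them. The remaining set has size at least $(1-\varepsilon)|U|$ and induces maximum degree at most $c_0^2/\zeta^2$. It is $\zeta$-biased, either because it is independent or by the Berger–Shor theorem. ∎

### 5.3. Proof of Theorem 1(b)

Put $d=K/\sqrt2$. If some vertex has degree at least $d$, then its neighbourhood is independent and hence $\zeta$-biased.

Otherwise there are at most $dn/2$ arcs. For large $In$ we have
$$Id=\sqrt{In\log(In)/2}\ge\sqrt{In}.$$
So Theorem 3 gives a $\zeta$-biased set of size at least
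$$(1-\varepsilon)\frac{n\log(In)}{2Id}=(1-\varepsilon)\frac{K^2}{2d}=(1-\varepsilon)\frac K{\sqrt2}.\qquad∎$$

## 6. The remaining gap

We do not determine the exact leading constant. However, lowering the constant $\sqrt2$ in the upper bound on $\vec a(n)$ would have a strong consequence for undirected graphs.

Suppose that an oriented triangle-free graph has acyclic number at most $k=c\sqrt{n\log n}$. Its maximum degree is at most $k$. In a suitable ordering, its backward arcs form a triangle-free graph with average degree at most $d=k/2$ and independence number at most
$$k=(c^2+o(1))\frac{n\log d}d.$$
Random graphs attain the constant $2$ in this expression, and it is a long-standing open problem whether any triangle-free graphs do better. If none do, then $c\ge\sqrt2-o(1)$, and Corollary 2 gives $\vec a(n)=(\sqrt2+o(1))\sqrt{n\log n}$.
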